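\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Rd}{\mathbb R^d}
\newcommand{\A}{\mathcal A}
\newcommand{\Pos}{\mathcal P}

\title[Supercontractivity by the maximum principle]
{A short proof of the characterization of supercontractivity
in nonautonomous Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angiuli and Lorenzi proved that, for a nonautonomous Kolmogorov equation with
dissipative drift, three properties are equivalent: supercontractivity of the
evolution operator, a family of logarithmic Sobolev inequalities for the tight
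evolution system of measures, and uniform bounds on its Gaussian moments. We
give a short proof, in which the equation is used only once, in a two-point
maximum principle. Gradient estimates, differentiation along the evolution and
interpolation theorems are not needed. We also recover their characterization
of ultraboundedness and their ultracontractivity theorem.
\end{abstract}

\maketitle

\section{Introduction}

A Markov semigroup with invariant probability measure $\mu$ is supercontractive
when, at every positive time, it is bounded from $L^p(\mu)$ to $L^q(\mu)$ for
all $1<p<q<+\infty$. The link between this kind of smoothing and logarithmic
Sobolev inequalities goes back to Gross \cite{Gr} and to Davies and Simon
\cite{DS}. For nonsymmetric diffusions with curvature bounded from below, it
was established by R\"ockner and Wang \cite{RW}.

Angiuli and Lorenzi \cite{AL} carried this theory over to the operators
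\begin{equation}\label{op}
(\A(t)\zeta)(x)={\rm Tr}(Q(t)D^2\zeta(x))+\langle b(t,x),\nabla\zeta(x)\rangle,
\qquad t\in I,\ x\in\Rd,
\end{equation}
where $I$ is an open right halfline and $b$ is dissipative. The roles of the
semigroup and of $\mu$ are then played by an evolution operator $G(t,s)$ and by
a tight evolution system of measures $\{\mu_t:t\in I\}$. Their main result
\cite[Thms.~3.1 and 3.7]{AL} characterizes the supercontractivity of $G(t,s)$
in two ways: by logarithmic Sobolev inequalities with an arbitrarily small
gradient coefficient, and by the integrability, uniform in time, of all the
functions $\varphi_\lambda(x)=e^{\lambda|x|^2}$. The purpose of this paper is
to give a simpler proof of this result.

The proof in \cite{AL}, which is modelled on \cite{RW}, starts from a pointwise
gradient estimate for $G(t,s)$. Two separate differentiations along the
evolution, each with cut-off functions, turn it into a logarithmic Sobolev
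inequality for the kernel of $G(t,s)$ and into the Harnack inequality of Wang
\cite{W}. The remaining tools are the Riesz--Thorin theorem, Gross' argument
with time dependent measures, and two applications of Herbst's argument, the
first of which needs the logarithmic Sobolev inequality of \cite{ALL}. The
later probabilistic treatment by Cheng and Thalmaier \cite{CT}, on evolving
manifolds, also builds on \cite{RW}. There, the gradient estimate comes from a
Bismut type formula and stopping times replace the cut-off functions.

We keep the two pointwise inequalities of this scheme, but we obtain both from
\emph{one} comparison between $\log G(t,s)e^{\phi}$ and
$p^{-1}\log G(t,s)e^{p\psi}$ at two different points
(Proposition~\ref{twopoint}). For $p>1$ it gives the Harnack inequality, and as
$p\to1^-$ it gives the logarithmic Sobolev inequality for the kernel. It is
proved by inspecting a maximum point, and no derivative of $b$ appears. The
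rest concerns fixed measures. One application of Jensen's inequality replaces
the interpolation argument, and one monotone function gives the Gaussian tails
directly from tightness. Wang's integration of the Harnack inequality, used
just as in \cite{AL}, closes the cycle of implications, so that Gross' argument
can be omitted.

These steps have antecedents. Doubling the variables is a standard device for
viscosity solutions \cite{CIL}, and Andrews, Hauer and Slegers \cite{AHS} have
used a multi-point maximum principle to prove Harnack inequalities of Li--Yau
type. Proposition~\ref{twopoint} is related to the commutation between heat and
Hopf--Lax semigroups, due to Kuwada and studied by Bakry, Gentil and Ledoux
\cite{BaGL}, who deduce it from gradient bounds. For $p<1$ and coinciding
points, it is a form of the hypercontractivity of Hamilton--Jacobi equations of
Bobkov, Gentil and Ledoux \cite{BoGL}, who showed that its linearization is a
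logarithmic Sobolev inequality. Our monotone function is a variant of Herbst's
argument in the spirit of the same paper. That an $L^p$-$L^q$ bound yields
entropy contraction by convexity alone is also known; see Salez \cite{S}.

Section~\ref{sect-prel} contains the assumptions and the background facts that
we quote. The main theorem is proved in Section~\ref{sect-super}. In
Sections~\ref{sect-ub} and \ref{sect-uc} we deduce the characterization of
ultraboundedness and the ultracontractivity theorem of \cite{AL}. No result of
\cite{AL} is used in the proofs.

\subsection*{Notations}
We write $\|\cdot\|_{p,\mu}$ for the norm of $L^p(\Rd,\mu)$, and
$\|G(t,s)\|_{p\to q}$ for the operator norm from $L^p(\Rd,\mu_s)$ to
$L^q(\Rd,\mu_t)$. A function is in $H^1(\Rd,\mu)$ if both it and its
distributional gradient are square integrable with respect to $\mu$. The
subscript $b$ in $C^k_b(\Rd)$ means that the derivatives of orders $0,\dots,k$
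are bounded. Finally,
\[
\Pos=\{f\in C^2_b(\Rd):\inf f>0\}.
\]

\section{Assumptions, definitions and basic properties of $G(t,s)$}
\label{sect-prel}

We work under the assumptions of \cite{AL} on the operators \eqref{op}.

\begin{hyp}\label{hyp}
\begin{enumerate}[\rm (i)]
\item For some $\alpha\in(0,1)$, the entries of $Q$ are in
$C^{\alpha/2}_{\rm loc}(I)$ and those of $b$ are in
$C^{\alpha/2,\alpha}_{\rm loc}(I\times\Rd)$.
\item The matrices $Q(t)$ are symmetric, with eigenvalues in a fixed interval
$[\eta_0,\Lambda]\subset(0,+\infty)$.
\item A positive function $V\in C^2(\Rd)$, diverging at infinity, satisfies
$\A(t)V\le c_1-c_2V$ for all $t\in I$ and some constants $c_1,c_2>0$.
\item The entries of $\nabla_xb$ are in
$C^{\alpha/2,\alpha}_{\rm loc}(I\times\Rd)$, and
$\langle\nabla_xb(t,x)\xi,\xi\rangle\le r_0|\xi|^2$ for all $t,x,\xi$ and some
constant $r_0<0$.
\end{enumerate}
\end{hyp}

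Condition (iv) will be used only through its consequence
\begin{equation}\label{mono}
\langle b(t,x)-b(t,y),x-y\rangle\le0,\qquad t\in I,\ x,y\in\Rd.
\end{equation}
The following facts, which set up the problem, hold under (i)--(iii).

\begin{enumerate}[\rm (P1)]
\item For $f\in C_b(\Rd)$ and $s\in I$, the equation $D_tu=\A(t)u$ has exactly
one solution $u=G(\cdot,s)f$ in
$C_b([s,+\infty)\times\Rd)\cap C^{1,2}((s,+\infty)\times\Rd)$ with
$u(s,\cdot)=f$. Thus $G(t,s)=G(t,r)G(r,s)$ for $s\le r\le t$. For $t>s$,
\begin{equation}\label{kernel}
(G(t,s)f)(x)=\int_{\Rd}f(y)g_{t,s}(x,y)\,dy,
\end{equation}
where $g_{t,s}(x,\cdot)$ is a positive probability density
\cite[Sect.~2]{KLL}.
\item There are probability measures $\mu_t$, $t\in I$, such that
\begin{equation}\label{inv}
\int_{\Rd}G(t,s)f\,d\mu_t=\int_{\Rd}f\,d\mu_s,\qquad s<t,\ f\in C_b(\Rd).
\end{equation}
They are tight, that is, $\sup_{t\in I}\mu_t(\{|x|\ge R\})\to0$ as
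$R\to+\infty$ \cite[Thm.~5.4]{KLL}.
\item Each $\mu_s$ has a positive continuous density, and $C_c^\infty(\Rd)$ is
dense in $H^1(\Rd,\mu_s)$ \cite[Lemmas 2.4 and 2.5]{ALL}.
\end{enumerate}

Under (iv) the family in (P2) is unique \cite[Rem.~2.8]{ALL}. By \eqref{inv}
and Jensen's inequality, formula \eqref{kernel} defines a contraction from
$L^p(\Rd,\mu_s)$ to $L^p(\Rd,\mu_t)$ for every $p\in[1,+\infty]$.

\begin{defi}
Consider the estimate
\[
\|G(t,s)\|_{p\to q}\le C_{p,q}(t-s),\qquad s\in I,\ t>s,
\]
where $C_{p,q}:(0,+\infty)\to(0,+\infty)$ is decreasing and diverges at $0$. We
say that $G(t,s)$ is \emph{supercontractive} if such an estimate holds whenever
$1<p<q<+\infty$, \emph{ultrabounded} if it holds whenever $1<p<q=+\infty$, and
\emph{ultracontractive} if it holds whenever $1\le p<q=+\infty$.
\end{defi}

\section{Supercontractivity and logarithmic Sobolev inequalities}
\label{sect-super}

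This section is devoted to the main theorem, which comprises
\cite[Thms.~3.1 and 3.7]{AL}.

\begin{thm}\label{main}
Under Hypotheses $\ref{hyp}$, each of the following conditions implies the
other two.
\begin{enumerate}[\rm (i)]
\item $G(t,s)$ is supercontractive.
\item There is a decreasing function $\beta:(0,+\infty)\to(0,+\infty)$,
diverging at $0$, such that
\begin{equation}\label{LSI}\tag{LSI$_\varepsilon$}
\int_{\Rd}f^2\log\frac{|f|}{\|f\|_{2,\mu_s}}\,d\mu_s
\le\varepsilon\int_{\Rd}|\nabla f|^2d\mu_s+\beta(\varepsilon)\|f\|_{2,\mu_s}^2
\end{equation}
for all $\varepsilon>0$, $s\in I$ and $f\in H^1(\Rd,\mu_s)$.
\item $M_\lambda:=\sup_{s\in I}\|\varphi_\lambda\|_{1,\mu_s}$ is finite for
every $\lambda>0$.
\end{enumerate}
\end{thm}

\subsection{A two-point estimate}
All the information that we need from the equation is contained in the next
proposition. Note that exponents $p<1$ are allowed.

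\begin{prop}\label{twopoint}
Let $s\in I$, $t>s$, $p>0$ and $k=\min\{(p-1)\eta_0,(p-1)\Lambda\}$. Let
$\sigma>0$ be such that $\sigma+k(t-s)>0$. If $\phi,\psi\in C_b(\Rd)$ satisfy
\begin{equation}\label{initial}
\phi(x)\le\psi(y)+\frac{|x-y|^2}{4\sigma},\qquad x,y\in\Rd,
\end{equation}
then, for all $x,y\in\Rd$,
\begin{equation}\label{final}
\log(G(t,s)e^{\phi})(x)\le\frac1p\log(G(t,s)e^{p\psi})(y)
+\frac{|x-y|^2}{4(\sigma+k(t-s))}.
\end{equation}
\end{prop}

\begin{proof}
For $r\in[s,t]$ put $a(r)=\sigma+k(r-s)>0$,
$v(r,\cdot)=\log G(r,s)e^{\phi}$ and
$w(r,\cdot)=p^{-1}\log G(r,s)e^{p\psi}$. By (P1), we have
$|v|\le\|\phi\|_\infty$, $|w|\le\|\psi\|_\infty$ and, for $r>s$,
\[
D_rv=\A v+\langle Q\nabla v,\nabla v\rangle,\qquad
D_rw=\A w+p\langle Q\nabla w,\nabla w\rangle.
\]
Fix $\omega>0$. We claim that, for all sufficiently small $\delta\in(0,1)$,
\[
\Theta(r,x,y):=v(r,x)-w(r,y)-\frac{|x-y|^2}{4a(r)}-\omega(r-s)-\delta|x|^2\le0
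\]
in $[s,t]\times\Rd\times\Rd$. Estimate \eqref{final} then follows by letting
first $\delta$ and then $\omega$ tend to $0$.

Suppose that $\Theta$ takes a positive value. Since $\Theta\to-\infty$ as
$|x|+|y|\to+\infty$, uniformly in $r$, it has a positive maximum at some point
$(r,x,y)$, and $r>s$ by \eqref{initial}. Set $\xi=(x-y)/(2a(r))$. The
positivity of the maximum gives
\[
a(r)|\xi|^2+\delta|x|^2\le\|\phi\|_\infty+\|\psi\|_\infty .
\]
Hence $|\xi|\le C$ and $\delta|x|\le C\sqrt\delta$, where $C$ denotes constants
independent of $\delta$. At the maximum point, $D_r\Theta\ge0$ and
\[
\nabla v(r,x)=\xi+2\delta x,\qquad\nabla w(r,y)=\xi,\qquad
D^2v(r,x)-D^2w(r,y)\le2\delta\,{\rm Id}.
\]
The last inequality holds because $z\mapsto\Theta(r,x+z,y+z)$ is maximal at
$z=0$. Inserting these relations in the equations for $v$ and $w$, we find
\begin{align*}
0\le D_r\Theta\le{}&\langle b(r,x)-b(r,y),\xi\rangle
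+\big[k|\xi|^2-(p-1)\langle Q(r)\xi,\xi\rangle\big]-\omega\\
&+2\delta d\Lambda+2\delta\langle b(r,x),x\rangle
+4\delta\langle Q(r)x,\xi+\delta x\rangle .
\end{align*}
The first term is nonpositive by \eqref{mono}, and so is the square bracket, by
the choice of $k$. Again by \eqref{mono},
$\langle b(r,x),x\rangle\le|b(r,0)||x|\le C|x|$, so the second line is at most
$C\sqrt\delta$. Thus $\omega\le C\sqrt\delta$, which fails for small $\delta$.
\end{proof}

\begin{coro}
Let $s\in I$, $\tau>0$, $G=G(s+\tau,s)$ and $f\in\Pos$. Then
\begin{equation}\label{harnack}
(Gf(x))^p\le(Gf^p)(y)\exp\left(\frac{p|x-y|^2}{4(p-1)\eta_0\tau}\right),
\qquad p>1,\ x,y\in\Rd,
\end{equation}
and
\begin{equation}\label{local}
G(f^2\log f^2)\le(Gf^2)\log(Gf^2)+16\Lambda\tau\,G|\nabla f|^2 .
\end{equation}
\end{coro}

\begin{proof}
If $\phi\in C^2_b(\Rd)$, Taylor's formula provides a constant $L$ such that
\[
\phi(x)-\phi(y)\le|\nabla\phi(y)||x-y|+L|x-y|^2
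\le2\sigma|\nabla\phi(y)|^2+\Big(\frac1{8\sigma}+L\Big)|x-y|^2 .
\]
So \eqref{initial} holds with $\psi=\phi+2\sigma|\nabla\phi|^2$ for all small
$\sigma>0$.

Taking $\phi=\log f$ and $p>1$, and letting $\sigma\to0$ in \eqref{final}, we
obtain \eqref{harnack}.

Next, take $\phi=\log f^2$, $p=1-h$ and $\sigma=2\Lambda\tau h$, with $h>0$
small. Then $\sigma+k\tau=\Lambda\tau h>0$, and \eqref{final} with $x=y$ reads
\[
(Ge^\phi)^{1-h}\le G\exp\big((1-h)(\phi+4\Lambda\tau h|\nabla\phi|^2)\big).
\]
The two sides agree at $h=0$. They are differentiable in $h$, because $\phi$
and $\nabla\phi$ are bounded. Comparing the derivatives at $h=0$ gives
\[
-(Ge^\phi)\log(Ge^\phi)\le G\big(e^\phi(4\Lambda\tau|\nabla\phi|^2-\phi)\big).
\]
This is \eqref{local}, since $e^\phi|\nabla\phi|^2=4|\nabla f|^2$.
\end{proof}

\subsection{The three implications}

\begin{proof}[Proof of Theorem $\ref{main}$]
``(i)$\Rightarrow$(ii)''. Given $s\in I$ and $\varepsilon>0$, set
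$\tau=\varepsilon/(24\Lambda)$, $t=s+\tau$ and $G=G(t,s)$. Let $f\in\Pos$
satisfy $\|f\|_{2,\mu_s}=1$, and put
\[
u=Gf^2,\qquad E_s=\int_{\Rd}f^2\log f^2\,d\mu_s,\qquad
E_t=\int_{\Rd}u\log u\,d\mu_t .
\]
Integrating \eqref{local} with respect to $\mu_t$ and using \eqref{inv}, we get
\begin{equation}\label{E1}
E_s-E_t\le16\Lambda\tau\int_{\Rd}|\nabla f|^2d\mu_s .
\end{equation}
By \eqref{inv}, $d\pi=f(y)^2g_{t,s}(x,y)\,dy\,d\mu_t(x)$ is a probability
measure on $\Rd\times\Rd$, with marginals $u\,d\mu_t$ and $f^2d\mu_s$. The
inequalities of Jensen and H\"older yield
\begin{equation}\label{E2}
\begin{split}
\frac34E_t-\frac12E_s=\int\log\frac{u(x)^{3/4}}{f(y)}\,d\pi
&\le\log\int_{\Rd}u^{3/4}\,Gf\,d\mu_t\\
&\le\log\|Gf\|_{4,\mu_t}\le\log C_{2,4}(\tau).
\end{split}
\end{equation}
We multiply \eqref{E1} by $3/2$ and \eqref{E2} by $2$, and add. The term $E_t$
cancels, leaving
\[
\frac12E_s\le\varepsilon\int_{\Rd}|\nabla f|^2d\mu_s+2\log C_{2,4}(\tau).
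\]
By homogeneity, \eqref{LSI} holds for all $f\in\Pos$ with
$\beta(\varepsilon)=1+2\log C_{2,4}(\varepsilon/(24\Lambda))$. This function is
decreasing and diverges at $0$. It is positive, since $G1=1$ forces
$C_{2,4}\ge1$.

For a general $f\in H^1(\Rd,\mu_s)$, choose $\zeta_n\in C_c^\infty(\Rd)$
converging to $f$ in $H^1(\Rd,\mu_s)$ and almost everywhere. The functions
$f_n=(\zeta_n^2+1/n)^{1/2}\in\Pos$ converge to $|f|$ in $L^2(\Rd,\mu_s)$ and
almost everywhere, and $|\nabla f_n|\le|\nabla\zeta_n|$. As $z^2\log z$ is
bounded from below, Fatou's lemma transfers \eqref{LSI} from $f_n$ to $f$.

\smallskip
``(ii)$\Rightarrow$(iii)''. Fix $\varepsilon>0$, and set
$B=\max\{\beta(\varepsilon),1\}$ and $T_s(r)=\mu_s(\{|x|\ge r\})$. By
tightness, there is $R>0$ such that $T_s(R)\le e^{-4B}$ for every $s\in I$. We
shall prove that
\begin{equation}\label{tail}
T_s(r)\le\exp\left(-\frac{(r-R)^2}{8\varepsilon}\right),\qquad r>R,\ s\in I.
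\end{equation}
Since
$\|\varphi_\lambda\|_{1,\mu_s}=1+\int_0^\infty2\lambda re^{\lambda r^2}T_s(r)\,dr$
and $\varepsilon$ is arbitrary, this implies (iii).

Fix $s$ and $r>R$. Let $\rho(x)=\max\{r-|x|,0\}$ and
$Z(a)=\int_{\Rd}e^{-\rho^2/a}d\mu_s$ for $a>0$. The function
$f=e^{-\rho^2/(2a)}$ is bounded and Lipschitz continuous and, as
$|\nabla\rho|\le1$,
\[
\int_{\Rd}f^2d\mu_s=Z,\qquad\int_{\Rd}f^2\log f\,d\mu_s=-\frac a2Z',\qquad
\int_{\Rd}|\nabla f|^2d\mu_s\le Z'.
\]
Hence \eqref{LSI} gives $(a+2\varepsilon)Z'/Z+\log Z+2B\ge0$. In other words,
\[
F(a)=(a+2\varepsilon)(\log Z(a)+2B)
\]
is nondecreasing. Because $Z\ge T_s(r)$, we have
$F(0^+)\ge2\varepsilon\log T_s(r)$. On the other hand, for $a=(r-R)^2/(4B)$,
\[
Z(a)\le T_s(R)+e^{-(r-R)^2/a}\le2e^{-4B}\le e^{-3B},
\]
so that $F(a)\le-aB=-(r-R)^2/4$. Now \eqref{tail} follows from
$F(0^+)\le F(a)$.

\smallskip
``(iii)$\Rightarrow$(i)''. Choose $R_0>0$ such that
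$\mu_t(\{|y|<R_0\})\ge1/2$ for every $t\in I$, and let $p>1$. We integrate
\eqref{harnack} over $\{|y|<R_0\}$ with respect to $d\mu_t(y)$, using
\eqref{inv} and $|x-y|^2\le2|x|^2+2R_0^2$. For $f\in\Pos$ this gives
\begin{equation}\label{pointwise}
|G(t,s)f|\le2e^{\lambda R_0^2}\|f\|_{p,\mu_s}\,\varphi_\lambda,\qquad
\lambda=\frac1{2(p-1)\eta_0(t-s)}.
\end{equation}
If $f\in L^p(\Rd,\mu_s)$, then $|f|$ is a limit, in norm and almost everywhere,
of functions in $\Pos$. So \eqref{pointwise} extends to $f$ by Fatou's lemma in
\eqref{kernel}. Up to this point (iii) has not been used. Taking $L^q$-norms,
we conclude that
\[
\|G(t,s)\|_{p\to q}\le2e^{\lambda R_0^2}M_{q\lambda}^{1/q},\qquad1<p<q<+\infty.
\]
The right-hand side is finite by (iii). As a function of $t-s$, it is
decreasing and diverges at $0$.
\end{proof}

\begin{rmk}
The proof shows that Theorem~\ref{main} remains true, for the measures in
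(P2), when Hypothesis~\ref{hyp}(iv) is replaced by \eqref{mono}. Thus $b$ need
be neither differentiable nor strictly dissipative. The same applies to the
next two sections.
\end{rmk}

\section{Ultraboundedness}\label{sect-ub}

With Theorem~\ref{main} and estimate \eqref{pointwise} at hand, the criterion
\cite[Thm.~4.5]{AL} follows by the argument given there, which we include for
completeness.

\begin{thm}
Under Hypotheses $\ref{hyp}$, $G(t,s)$ is ultrabounded if and only if
\[
K_{\delta,\lambda}:=
\sup\{\|G(t,s)\varphi_\lambda\|_\infty:s\in I,\ t\ge s+\delta\}<+\infty,
\qquad\delta,\lambda>0.
\]
\end{thm}

\begin{proof}
If $G(t,s)$ is ultrabounded, then it is supercontractive, and
Theorem~\ref{main} gives
$K_{\delta,\lambda}\le C_{2,\infty}(\delta)M_{2\lambda}^{1/2}<+\infty$.

Conversely, let $p>1$ and $r=(s+t)/2$. We write \eqref{pointwise} for $G(r,s)$
and apply $G(t,r)$ to both sides. This shows that
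\begin{equation}\label{ub}
\|G(t,s)\|_{p\to\infty}\le2e^{\lambda R_0^2}\|G(t,r)\varphi_\lambda\|_\infty,
\qquad\lambda=\frac1{2(p-1)\eta_0(t-r)}.
\end{equation}
The right-hand side is at most $2e^{\lambda R_0^2}K_{(t-s)/2,\lambda}$, which
is a decreasing function of $t-s$ and diverges at $0$.
\end{proof}

\section{Ultracontractivity}\label{sect-uc}

In \cite[Thm.~5.4]{AL} the exponent $p=1$ is reached by estimating
$\beta(\varepsilon)$ and then integrating a differential inequality for
truncated $L^2$-norms. It is quicker to start from \eqref{ub}. We use a time
dependent Lyapunov function, as in \cite{KLR}, and the extrapolation idea of
Coulhon \cite{C}.

\begin{thm}
In addition to Hypotheses $\ref{hyp}$, suppose that
\[
\langle b(t,x),x\rangle\le-K|x|^\kappa,\qquad t\in I,\ |x|\ge R,
\]
for some $K,R>0$ and $\kappa>2$. Then $G(t,s)$ is ultracontractive. More
precisely, if $m=\kappa/(\kappa-2)$, there is a constant $C$ such that
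\begin{equation}\label{uc}
\|G(t,s)\|_{1\to\infty}\le\exp\big(C+C(t-s)^{-m}\big),\qquad s\in I,\ t>s.
\end{equation}
\end{thm}

\begin{proof}
Since the $\mu_s$ are probability measures, \eqref{uc} implies
ultracontractivity. Since the evolution operator contracts the sup-norm, we may
assume that $\tau:=t-s\le1$. Below, $C$ denotes constants independent of $s$
and $t$.

\emph{Step 1.} We first show that
\begin{equation}\label{2inf}
\|G(t,s)\|_{2\to\infty}\le\exp(C\tau^{-m}).
\end{equation}
Let $\chi$ be a smooth nondecreasing function on $[0,+\infty)$, constant on
$[0,R^2]$, such that $\chi(z)\ge\max\{z,1\}$ for all $z$ and $\chi(z)=z$ for
large $z$. The function $U(x)=\chi(|x|^2)$ satisfies $|\nabla U|^2\le CU$ and
$\A(r)U\le C-2KU^{\kappa/2}$ for every $r\in I$. For $r\in[s,t)$ and $N>0$, put
\[
\lambda=\frac1{2\eta_0\tau},\qquad
a(r)=\lambda\Big(\frac{t-r}{\tau}\Big)^m,\qquad
W(r,x)=e^{a(r)U(x)+N(r-s)}.
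\]
Each of the quantities $1$, $a$ and $-a'/a$ is at most $C/(t-r)$. Hence, by
Young's inequality with the conjugate exponents $\kappa/2$ and $m$,
\begin{align*}
\frac{\A W-D_rW}{W}
&=a\Big(\A U+a\langle Q\nabla U,\nabla U\rangle-\frac{a'}{a}U\Big)-N\\
&\le a\Big(\frac{CU}{t-r}-2KU^{\kappa/2}\Big)-N
\le\frac{Ca}{(t-r)^m}-N=C\lambda\tau^{-m}-N.
\end{align*}
We choose $N=C\lambda\tau^{-m}$, so that $W$ is a supersolution. Moreover,
$W(s,\cdot)\ge\varphi_\lambda$, and $W(r,x)\to+\infty$ as $|x|\to+\infty$,
locally uniformly for $r\in[s,t)$. The classical maximum principle on large
cylinders gives $G(r,s)\min\{\varphi_\lambda,n\}\le W(r,\cdot)$ for every $n$.
Letting $r\to t$ and then $n\to+\infty$, we obtain
\[
G(t,s)\varphi_\lambda\le e^{N\tau}\le\exp(C\tau^{-m}).
\]
We apply this bound on the interval $[(s+t)/2,t]$ and insert it in \eqref{ub}
with $p=2$. Since $m>1$ and $\tau\le1$, \eqref{2inf} follows.

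\emph{Step 2.} Let $f\in C_b(\Rd)$ satisfy $\|f\|_{1,\mu_s}\le1$. As $f$ is
bounded,
\[
S=\sup_{0<\tau\le1}\tau^m\log^+\|G(s+\tau,s)f\|_\infty
\]
is finite. Define $\theta\in(0,1)$ by $\theta^m=2/3$. Given $\tau\in(0,1]$, set
$r=s+\theta\tau$. Since $\|G(r,s)f\|_{1,\mu_r}\le1$, we have
\[
\|G(r,s)f\|_{2,\mu_r}\le\|G(r,s)f\|_\infty^{1/2}
\le\exp\Big(\frac34S\tau^{-m}\Big).
\]
Applying \eqref{2inf} to $G(s+\tau,r)$ and taking the supremum over $\tau$, we
get $S\le C(1-\theta)^{-m}+\frac34S$. Thus $S\le4C(1-\theta)^{-m}$, and
\eqref{uc} follows by density.
\end{proof}

\end{document}
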